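# A maximum-principle proof of the Hartogs–Bochner theorem in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all $C^1$ CR functions on a compact connected $C^2$ real hypersurface of $\mathbb P^n$, $n\ge2$, extend holomorphically to one and the same side. The new ingredient is a barrier argument: if the hypersurface contains a compact lamination by complex hypersurfaces, then every holomorphic function on either side that is continuous up to the boundary is constant. This replaces the complex boundary problem used by Sarkis. No assumption on CR orbits is needed.

## 1. Introduction

Throughout, $n\ge2$ and $M\subset\mathbb P^n$ is a compact connected $C^2$ real hypersurface dividing $\mathbb P^n$ into two domains $\Omega_1,\Omega_2$. Write $A(\Omega)=\mathcal O(\Omega)\cap C^0(\overline\Omega)$.

**Theorem 1.** *There is $i\in\{1,2\}$ such that every $C^1$ CR function on $M$ is the restriction of some $F\in\mathcal O(\Omega_i)\cap C^1(\overline\Omega_i)$.*

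**Previous results.** Sarkis [S1] proved extension to one side for functions holomorphic near $M$, which gives the theorem when $M$ is a single CR orbit. Dwilewicz and Merker [DM] simplified that proof and asked whether the orbit hypothesis can be removed. Henkin and Iordan [HI] treated Lipschitz hypersurfaces under a pseudoconcavity hypothesis.

Theorem 1 is the main theorem of Sarkis's preprint [S2]. The argument there uses CR orbits, propagation of CR extension, Chirka's solution of the complex boundary problem, a volume estimate for holomorphic chains, Bishop's extension theorem and Federer's support theorem. The volume estimate (Lemma 3 there) discards a term $\int_{T_j}\Omega^n$, which is positive when $T_j$ projects onto an open subset of $\mathbb P^n$. The published version [S3] assumes in addition that $M$ has at most one open CR orbit. I know of no later proof of the unrestricted statement.

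**What is new.** We prove the unrestricted statement with none of that machinery. It follows from two propositions about laminated sets, which are defined in §2.

**Proposition A.** *If $M$ contains a laminated set, then $A(\Omega_1)=A(\Omega_2)=\mathbb C$.*

**Proposition B.** *If both $\Omega_1$ and $\Omega_2$ carry nonconstant holomorphic functions, then $M$ contains a laminated set.*

Together they immediately give:

**Theorem 2.** *If $A(\Omega_1)\ne\mathbb C$, then $\mathcal O(\Omega_2)=\mathbb C$.*

Proposition A is the main new point. It shows that the difficult case of [S2], a lamination together with a nonconstant $C^1$ CR function, never occurs. It is motivated by the known principle that a positive normal bundle makes nearby leaves approach each other (see [DK]).

In Proposition B, Step 1 is the argument of [S1, DM]. Steps 2 and 3 are a short direct substitute for Trépreau's extension theorem [Tr] and for propagation along CR orbits. The use of Bony's theorem in this setting goes back to [Tr].

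## 2. Conventions and classical tools

Scale the Fubini–Study metric so that $\mathbb P^n$ has diameter less than $1$. Let $\rho$ be the signed distance to $M$, positive on $\Omega_1$; it is $C^2$ near $M$. Let $H_p$ be the complex tangent space of $M$ at $p$.

An *adapted chart* at $p\in M$ is a standard affine chart $(z,w)\in\mathbb C^{n-1}\times\mathbb C$, taken after a unitary transformation, in which $p=0$ and locally
$$\Omega_1=\{\operatorname{Im}w>\phi(z,\operatorname{Re}w)\},\qquad \phi(0)=0,\quad d\phi(0)=0.$$

A nonempty compact set $K\subset M$ is *laminated* if each $p\in K$ has a neighborhood in $M$ with the following description in an adapted chart:

- It has a $C^1$ parametrization $(z,t)\mapsto(z,g(z,t))$, with $z$ in a ball, $t$ in a real interval, $g(0,0)=0$ and $\partial_tg\neq0$.
- In it, $K$ is the union of the *plaques* $S_t=\{w=g(z,t)\}$ for $t$ in some set $T$, and $g(\cdot,t)$ is holomorphic for $t\in T$.

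We use $H^{0,1}(\mathbb P^n)=0$ and four classical facts. "Psh" means plurisubharmonic.

**(T1) Levi problem [F, Ta].** The Riemann domain of existence over $\mathbb P^n$ of a nonconstant holomorphic function is Stein.

**(T2) Hartogs's theorem [Se].** Let $U$ be a domain in a Stein manifold of dimension at least $2$. If $Q\subset U$ is compact and $U\setminus Q$ is connected, then holomorphic functions on $U\setminus Q$ extend to $U$.

**(T3) Local maximum principle.** Let $B'\Subset B\subset\mathbb C^2$ be balls, let $D\subset B$ be a pseudoconvex open set, and put $C=B\setminus D$. If $C\cap\overline{B'}\neq\emptyset$, any continuous psh function near this set attains its maximum over the set at a point of $\partial B'$.

(Otherwise, after smoothing, a strictly psh function has a local maximum on $C$ at some point $a$. Its Levi polynomial $P$, which we may take nonconstant by adding a cubic term, has $P(a)=0$ and $\operatorname{Re}P<0$ on $C\setminus\{a\}$ near $a$. The curves $\{P=s\}$, $s\downarrow0$, contradict the continuity principle.)

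**(T4) Invariance of closed sets [B].** Let $Z$ be closed in an open subset of $\mathbb R^m$, and let $X$ be a $C^1$ vector field. Suppose $X\chi(p)=0$ whenever $\chi$ is smooth and $\chi|_Z$ has a local maximum at $p$. Then every integral curve of $X$ that meets $Z$ lies in $Z$. (This is Gronwall's inequality applied to the distance to $Z$.)

## 3. Proof of Proposition A

By symmetry it suffices to treat $\Omega_1$. Suppose that $K$ is laminated and $h\in A(\Omega_1)$ is nonconstant.

### Step 1. Two reductions

*We may assume $h=0$ on $K$.* On each plaque, $h$ is holomorphic, being the locally uniform limit of $h(z,g(z,t)+i\varepsilon)$. Let $|h|$ attain its maximum over $K$ at $p$. By the maximum principle on plaques, $K\cap\{h=h(p)\}$ is laminated. Replace $K$ by this set and $h$ by $h-h(p)$.

*We may assume that $\xi=\partial_tg$ is holomorphic in $z$ for every $t\in T$.* If $t$ is not isolated in $T$, this holds because $\xi(\cdot,t)$ is a locally uniform limit of holomorphic difference quotients. So discard the isolated plaques, that is, the points near which $K$ is a complex hypersurface.

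The remaining set is compact, and it is nonempty. Otherwise $K$ would be a smooth projective hypersurface, of degree $k$ say. Its normal bundle $\mathcal O(k)|_K$ has $\int_Kc_1^{n-1}=k^n\ne0$, yet the unit normal of $M$ would give a nowhere zero section of it.

### Step 2. The barrier

Put $\delta=\operatorname{dist}(\cdot,K)$ and define
$$b=\frac{\rho}{\delta}+\frac1{\log\delta}\qquad\text{on }\overline\Omega_1\setminus K.$$
Since $\rho\le\delta<1$, we have $b<1$. Along the inner normal at a point of $K$ we have $\rho=\delta$ near that point, so $\sup b=1$.

For $N\ge1$, the function $|h|e^{Nb}$ extends continuously by zero to $K$. Let $y_N\in\overline\Omega_1\setminus K$ be a maximum point. Whenever $h(y)\neq0$, the inequality
$$\|h\|_\infty e^{Nb(y_N)}\ge|h(y)|e^{Nb(y)}$$
gives $\liminf b(y_N)\ge b(y)$. Such points $y$ are dense, so $b(y_N)\to1$. Equivalently,
$$d_N:=\delta(y_N)\to0,\qquad \rho(y_N)/d_N\to1. \tag{1}$$

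For large $N$ we shall find a closed holomorphic disc in $\Omega_1$, centered at $y_N$, on whose boundary the mean of $b$ exceeds $b(y_N)$. Since $\log|h|$ is subharmonic on the disc, the boundary mean of $\log|h|+Nb$ then exceeds its maximum. This contradiction will finish the proof.

### Step 3. The disc

Pass to a subsequence with $y_N\to p\in K$, and use the parametrization at $p$. Fix a small $r>0$.

The vector $(0,\xi(z,t))$ is tangent to $M$ at $(z,g(z,t))$. Let $a(z,t)>0$ be the length of its component orthogonal to $H$. The function $a$ is continuous, and $i$ times that component is normal to $M$. For $\lambda\in\mathbb C$, set
$$Y(z,t,\lambda)=\big(z,\ g(z,t)+\lambda\,\xi(z,t)\big).$$
For $|z|\le2r$ and small $t\in T$, Taylor's formula gives, with a fixed sign,
$$\rho(Y)=\pm a(z,t)\operatorname{Im}\lambda+O(|\lambda|^2),\qquad \operatorname{dist}(Y,S_t)=a(z,t)|\lambda|+O(|\lambda|^2). \tag{2}$$
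The errors are uniform, because $\rho$ is $C^2$ and the plaques have uniformly bounded second derivatives by Cauchy's estimates.

On $S_0$, the space $H$ is the kernel of $\theta=dw-\sum g_{z_j}dz_j$, so $a=|\xi|/\|\theta\|$. The Fubini–Study norm of $\theta$ is given by
$$\|\theta\|^2=\text{const}\cdot\big(1+|z|^2+|g|^2\big)\Big(1+\sum|g_{z_j}|^2+\big|g-\sum z_jg_{z_j}\big|^2\Big).$$
Since $\xi(\cdot,0)$ is holomorphic and nowhere zero, it follows that
$$-\log a(\cdot,0)\ \text{ is strictly psh.} \tag{3}$$

Let $S_{t_N}$ contain a point of $K$ nearest to $y_N$, and write $y_N=Y(z_N,t_N,\lambda_N)$. Then $(z_N,t_N,\lambda_N)\to0$, and $\lambda_N=O(d_N)$ by (2). With $e_1=(1,0,\dots,0)\in\mathbb C^{n-1}$, define for $|\zeta|\le r$
$$\Delta_N(\zeta)=Y(z_N+\zeta e_1,t_N,\lambda_N),\qquad \ell_N(\zeta)=\log\frac{a(z_N+\zeta e_1,t_N)}{a(z_N,t_N)}.$$
The disc $\Delta_N$ is holomorphic and centered at $y_N$. The functions $\ell_N$ are uniformly bounded. By (3) and the continuity of $a$, their means over $|\zeta|=r$ converge to a number $-c<0$.

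Write $d=d_N$. By (2),
$$\rho\circ\Delta_N=e^{\ell_N}\rho(y_N)+O(d^2),\qquad \delta\circ\Delta_N\le e^{\ell_N}d+O(d^2).$$
So by (1) the disc lies in $\Omega_1$ for large $N$. Since $1/\log s$ is decreasing on $(0,1)$,
$$b\circ\Delta_N\ \ge\ \frac{\rho(y_N)}d+\frac1{\log d+\ell_N}-O(d)\ =\ b(y_N)-\frac{\ell_N}{(\log d)^2}+O\big(|\log d|^{-3}\big).$$
The boundary mean of $b\circ\Delta_N$ is therefore at least $b(y_N)+(c-o(1))/(\log d)^2$. This exceeds $b(y_N)$ for large $N$, as required. ∎

## 4. Proof of Proposition B

Let $f_i\in\mathcal O(\Omega_i)$ be nonconstant, and let $W_i$ be its domain of existence, which is Stein by (T1). Let $E_i\subset M$ be the closed set of points across which $f_i$ does not extend holomorphically. We show that $K=E_1\cap E_2$ is laminated.

### Step 1. $K$ is nonempty

Suppose $K=\emptyset$. Choose a continuous $\mu:\mathbb P^n\to[-2,2]$ equal to $2$ near $E_1$ and to $-2$ near $E_2$, and constant on short normal segments to $M$. For small $\varepsilon>0$, the domains
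$$U_1=\{\rho>\varepsilon(\mu-1)\},\qquad U_2=\{\rho<\varepsilon(\mu+1)\}$$
cover $\mathbb P^n$. Their intersection is homeomorphic to $M\times(-1,1)$, so it is connected.

The function $f_1$ extends across the compact set $M\cap\{\mu\le1\}$, since local extensions on product neighborhoods in a collar of $M$ agree. Thus $f_1$ extends to $U_1$ for small $\varepsilon$. Likewise $f_2$ extends to $U_2$.

In particular $U_1$ embeds in $W_1$. By (T2), applied with $Q=\mathbb P^n\setminus U_2\subset U_1$, the function $f_2$ extends to all of $\mathbb P^n$. Hence it is constant, a contradiction.

### Step 2. A maximum principle on $K$

**Claim.** *Take an adapted chart at a point of $K$, and a complex $2$-plane $L$ through $0$. If $q$ is $C^2$ and strictly psh near $0$ in $L$, then $q|_{K\cap L}$ has no local maximum at $0$.*

Let $e=(0,i)\in\mathbb C^{n-1}\times\mathbb C$. Fix a small $r>0$ and a much smaller ball $B$ about $0$. Define the open sets
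$$D_1=\{y\in B: f_1\text{ continues analytically along the segment from }y+re\text{ to }y\},$$
$$D_2=\{y\in B: f_2\text{ continues analytically along the segment from }y-re\text{ to }y\}.$$

Each $D_i$ is pseudoconvex. Indeed, take a continuous psh exhaustion of $W_i$. Its maximum over the lifted segment is a continuous psh function of $y\in D_i$. This function tends to $+\infty$ at $B\cap\partial D_i$, because radii of convergence are bounded below on compact subsets of $W_i$.

The complements $C_i=B\setminus D_i$ satisfy
$$C_1\subset\overline\Omega_2,\qquad C_2\subset\overline\Omega_1,\qquad C_i\cap M=E_i\cap B.$$
In particular $C_1\cap C_2=K\cap B$.

Suppose the claim fails. After subtracting a constant and a small multiple of $|y|^2$ from $q$, and multiplying by a large constant, we have a small ball $B'\subset L$ about $0$ such that $q$ is psh near $\overline{B'}$ and
$$q(0)=0,\qquad q\le-1\ \text{ on }K\cap\partial B'.$$

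Let $d_\varepsilon(y)$ be the Euclidean distance from $y-\varepsilon e$ to $\mathbb C^n\setminus D_2$. Then $d_\varepsilon(0)\le\varepsilon$. For small $\varepsilon$ we also have $d_\varepsilon\ge\varepsilon/2$ on $C_1\cap\overline{B'}$, because $C_1$ lies below and $C_2$ above the graph $M$, whose slope is small.

As $D_2$ is pseudoconvex, $q-\log d_\varepsilon$ is psh near $C_1\cap\overline{B'}$ in $L$. Applying (T3) to $D_1\cap L$, we find $y_\varepsilon\in C_1\cap\partial B'$ at which this function is at least its value at $0$. Thus
$$\varepsilon/2\le d_\varepsilon(y_\varepsilon)\le\varepsilon\exp q(y_\varepsilon).$$
Any limit point $y$ of $y_\varepsilon$ as $\varepsilon\to0$ lies in $C_1\cap C_2\cap\partial B'=K\cap\partial B'$. It satisfies $q(y)\ge-\log2>-1$, a contradiction. This proves the claim.

The claim has two consequences at each $p\in K$.

**(a) The Levi form of $M$ vanishes at $p$.** Otherwise, let $L$ be spanned by $e$ and a vector of $H_p$ on which the Levi form is nonzero. For the appropriate sign and large $R$, the function $q=\pm\rho+R\rho^2$ contradicts the claim.

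**(b) If $\chi$ is $C^2$ and $\chi|_K$ has a local maximum at $p$, then $d\chi|_{H_p}=0$.** Otherwise $\partial\chi(p)$ and $\partial\rho(p)$ are linearly independent, and remain so on some plane $L$. Normalize $\chi(p)=0$. For large $R$, the function $q=\chi+R(\chi^2+\rho^2)$ contradicts the claim.

### Step 3. $K$ is laminated

This is the usual proof of Frobenius's theorem, carried out along $K$. In an adapted chart at a point of $K$, use $u=\operatorname{Re}w$ and the real coordinates $x_1,\dots,x_{2n-2}$ of $z$ as coordinates on $M$. Then $H$ is spanned by $C^1$ vector fields $X_j=\partial_{x_j}+A_j\partial_u$. By (a), $X_kA_j-X_jA_k=0$ on $K$.

For small $(z,t)$, let $U(s,z,t)$, $0\le s\le1$, solve
$$\partial_sU=\sum_jx_jA_j(sz,U),\qquad U(0,z,t)=t.$$
Then $U$ is $C^1$ and $\partial_tU>0$. Put $T=\{t:(0,t)\in K\}$. By (b) and (T4), the curve $s\mapsto(sz,U)$ lies in $K$ if $t\in T$, and misses $K$ otherwise.

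The functions $\eta_k=\partial_{x_k}U-sA_k(sz,U)$ vanish at $s=0$ and satisfy
$$\partial_s\eta_k=\Big(\sum_jx_j\partial_uA_j\Big)\eta_k+s\sum_jx_j\,(X_kA_j-X_jA_k).$$
For $t\in T$ the last sum is zero, so $\eta_k\equiv0$. Hence the graph $u=U(1,z,t)$ is tangent to $H$.

Set $g(z,t)=U(1,z,t)+i\phi(z,U(1,z,t))$. For $t\in T$, the graph of $g(\cdot,t)$ has complex tangent spaces, so $g(\cdot,t)$ is holomorphic. This is the required parametrization. ∎

## 5. Proof of Theorem 1

By Theorem 2, we may number the sides so that $A(\Omega_2)=\mathbb C$. We show that $i=1$ works. The rest of the argument is classical and is included for completeness.

**Extension.** Let $f$ be a $C^1$ CR function, and let $\tilde f\in C^1(\mathbb P^n)$ extend it. Define a bounded $(0,1)$-form by $\alpha=\bar\partial\tilde f$ on $\Omega_1$ and $\alpha=0$ elsewhere. For every smooth $(n,n-2)$-form $\psi$, Stokes's theorem and the CR condition give
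$$\int\alpha\wedge\bar\partial\psi=\int_Mf\,\bar\partial\psi=0.$$
So $\alpha$ is $\bar\partial$-closed, and $\alpha=\bar\partial\beta$ for a distribution $\beta$.

This $\beta$ is continuous: locally it is a harmonic function plus convolutions of bounded functions with first derivatives of the Newtonian kernel. Hence $\beta|_{\overline\Omega_2}\in A(\Omega_2)$ is a constant, which we may take to be $0$. Then $F=\tilde f-\beta$ lies in $A(\Omega_1)$ and equals $f$ on $M$.

**Regularity.** Work in a chart with the Euclidean metric. Let $p$ range over a compact piece of $M$, with inner unit normal $\nu_p$. Since $f$ is CR, a unique complex-affine function $L_p$ agrees with $f$ to first order along $M$ at $p$. It depends continuously on $p$.

For a small fixed $r$ and any $v$ with $|v-\nu_p|<1/4$, the set
$$G=\{\zeta\in\mathbb C:|\zeta|<r,\ p+\zeta v\in\Omega_1\}$$
lies in the sector $|\arg\zeta|<2\pi/3$. Given $\varepsilon>0$, there is $C>0$, independent of $p$ and $v$, such that on $\partial G$
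$$|(F-L_p)(p+\zeta v)|\le|\zeta|(\varepsilon+C|\zeta|)\le2\,|\zeta(\varepsilon+C\zeta)|.$$
Apply the maximum principle to
$$\frac{(F-L_p)(p+\zeta v)}{\zeta(\varepsilon+C\zeta)}\,\exp(-\tau\zeta^{-1/2}),$$
which tends to $0$ as $\zeta\to0$, and let $\tau\downarrow0$. This shows that the bound $2|\zeta(\varepsilon+C\zeta)|$ holds throughout $G$.

For small $s>0$, Cauchy's estimate on the ball of radius $s/4$ about $p+s\nu_p$ now gives
$$|dF(p+s\nu_p)-dL_p|\le8(\varepsilon+Cs).$$
So $dF$ extends continuously to $M$, and $F\in C^1(\overline\Omega_1)$. ∎

**Remark (continuous CR functions).** Theorem 2 of [S2] also follows. Suppose $M$ carries a nonconstant $C^1$ CR function, extending to $\Omega_1$ say. Then $\mathcal O(\Omega_2)=\mathbb C$ by our Theorem 2. By the classical jump theorem [C], for every continuous CR function $f$ there are $f_i\in\mathcal O(\Omega_i)$ with $f_1(p+s\nu_p)-f_2(p-s\nu_p)\to f(p)$ locally uniformly as $s\downarrow0$. Since $f_2$ is constant, $f$ extends to an element of $A(\Omega_1)$.
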